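# Error estimate of the semi-discrete optimal transport and Oliker–Prussner methods with unstructured point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two classical geometric methods for the Monge–Ampère equation, semi-discrete optimal transport and the Oliker–Prussner method, replace a density by Dirac masses with spacing $h$. Their order of convergence on unstructured point sets has remained open: the known second-order estimate needs translation invariant nodes and a $C^{3,1}$ solution. In this paper, we prove that both methods converge with order $h^2|\log h|$ in the maximum norm, in every dimension, for $C^{2,\alpha}$ solutions on smooth convex domains. No regularity of the nodes is assumed. The masses only need to be second-order accurate against smooth test functions, as Voronoi, barycentric and finite element masses are. We first treat optimal transport, where we also obtain order $h$ for the map in the maximum norm, and order $h^2$ for the potential in every $L^p$ with $p<\infty$. We then treat the Dirichlet problem. An explicit example shows that the logarithm cannot be removed.

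**Keywords:** Monge–Ampère equation, Semi-discrete optimal transport, Super-convergence

## Introduction

This paper studies the accuracy of Monge–Ampère solvers based on computational geometry. These solvers attach a convex cell to each node and adjust the nodal values until every cell has a prescribed mass. They are thus nonlinear finite volume schemes whose control volumes are unknown. They go back to [18, 2], and efficient Newton algorithms are available [14]. They can be run on any set of nodes, but on an unstructured set their pointwise truncation error does not tend to zero.

### The two geometric methods.

Let $d\ge2$ and $0<\alpha<1$. Let $\Omega\subset\mathbb R^d$ be a bounded open convex set with $C^{2,\alpha}$ boundary. Let $g\in C^{0,\alpha}(\overline\Omega)$ be positive, and set $\nu=g\,dy$. Both methods replace $\nu$ by a measure $\nu_h$, typically $\sum_j\nu_j\delta_{y_j}$.

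- **Optimal transport (T).** Let $X$ be a second domain with the same properties. Let $f\in C^{1,\alpha}(\overline X)$ be positive, and assume that $\mu=f\,dx$ has the same mass as $\nu$. The Brenier potential is the convex function $u$ such that $\nabla u$ pushes $\mu$ forward to $\nu$. Its Legendre transform $v$ solves
$$f(\nabla v)\det D^2v=g\ \text{ in }\Omega,\qquad \nabla v(\Omega)=X.$$
The method computes the convex function $u_h$ such that $\nabla u_h$ pushes $\mu$ forward to $\nu_h$. For Dirac masses, $u_h(x)=\max_j(x\cdot y_j-\psi_j)$, and the sets $\{\nabla u_h=y_j\}$ are the Laguerre cells.

- **The Dirichlet problem (D).** Here $v$ is convex, $\det D^2v=g$ in $\Omega$, and $v$ is prescribed on $\partial\Omega$. The Oliker–Prussner method computes the convex envelope $v_h$ of nodal values such that $v_h=v$ at the boundary nodes and $|\partial v_h(y_j)|=\nu_j$ at the interior nodes.

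### Motivation and earlier works.

For (D), Nochetto and Zhang [17] proved maximum norm estimates for translation invariant nodes. Their order is $h^\alpha$ for $C^{2,\alpha}$ solutions and reaches $h^2$ for $C^{3,1}$ solutions. Translation invariance makes the scheme exact on quadratic polynomials, which their proof needs. Rates on suitably chosen grids are also given in [6].

For (T) with general nodes, Berman [3] and Li and Nochetto [15] proved estimates of order $h^{1/2}$ in $L^2$ for the maps or plans. The stability theorem of Manole, Balakrishnan, Niles-Weed and Wasserman [16] improves this to $\|\nabla u_h-\nabla u\|_{L^2}\le Ch$. To our knowledge, neither a second-order estimate for the potential on unstructured nodes nor a first-order uniform estimate for the map has been proved.

Our starting point is the analysis of the Non Intrusive Reduced Basis (NIRB) method by Grosjean and Maday [13]. They consider a coarse finite volume solution that is only first-order accurate, and show that its moments against $N$ basis functions are second-order accurate. The first-order terms cancel on each cell, or within the local groups of cells of Droniou and Nataraj [7]. What the basis misses is small for large $N$, so the coarse mesh and the basis contribute $\varepsilon(N)+C(N)H^2$ to the error. We apply this splitting on small balls and insert it into a local energy inequality. This absorbs the nonlinearity.

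Other ingredients also have antecedents. The energy inequality is a localized form of the convex duality argument of [16]. Linearizing above a microscopic scale is the principle of the regularity theory of Goldman, Huesmann and Otto [11, 12]. For constant densities and away from the boundary, that theory is the closest precedent for estimate (2) below. The passage from $L^2$ to $L^\infty$ by monotonicity is used in [4, 11].

### Main results.

In both problems we assume that
$$v\in C^{2,\alpha}(\overline\Omega),\qquad \lambda I\le D^2v\le\Lambda I,\quad\lambda>0.\tag{1}$$
For (T), this holds, possibly with a smaller $\alpha$, when the domains are uniformly convex [5]. For (D), it holds when $\Omega$ is uniformly convex and the boundary and the data are $C^3$ [19].

The measure $\nu_h$ is a *second-order discretization* of $\nu$, with size $h\le1/2$ and constant $\kappa$ (Definition 1.1). Examples are the Voronoi masses of an arbitrary point cloud when $g$ is Lipschitz, the centers of mass of an arbitrary partition, and the finite element masses of an arbitrary triangulation.

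**Theorem 1 (Error estimate for semi-discrete optimal transport).** *Under these assumptions, the solutions of (T) satisfy*
$$\|\nabla u_h-\nabla u\|_{L^\infty(X)}\le Ch,\tag{2}$$
$$\inf_{c\in\mathbb R}\|u_h-u-c\|_{L^\infty(X)}\le Ch^2|\log h|,\tag{3}$$
$$\inf_{c\in\mathbb R}\|u_h-u-c\|_{L^p(X)}\le C_p\,h^2\qquad(1<p<\infty).\tag{4}$$
*The constants depend on the continuous problem and on $\kappa$, but not otherwise on $\nu_h$.*

We write $\tau(y)=\operatorname{dist}(y,\partial\Omega)$, and $\mathrm{MA}(v_h)(E)=|\partial v_h(E)|$ for the Monge–Ampère measure.

**Theorem 2 (Error estimate for the Oliker–Prussner method).** *Let $v$ solve (D). Let $\Omega_h$ be a nonempty open convex set with $\{y\in\Omega:\tau(y)>h\}\subset\Omega_h\subset\Omega$. Let $v_h\in C(\overline\Omega_h)$ be convex, with*
$$\mathrm{MA}(v_h)=\nu_h\ \text{ in }\Omega_h,\qquad |v_h-v|\le\kappa h^2\ \text{ on }\partial\Omega_h.$$
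*Then, with $C$ depending only on $\Omega$, $v$ and $\kappa$,*
$$\|v_h-v\|_{L^\infty(\Omega_h)}\le Ch^2|\log h|.\tag{5}$$

The logarithm in (3) and (5) is necessary, already for $v(y)=|y|^2/2$ on a disk.

### Outline of the paper.

Section 1 describes the discretizations and the linearized operator. Section 2 derives two inequalities for the error, common to both methods. Section 3 proves Theorem 1, and Section 4 proves Theorem 2. The last section gives the example and some practical consequences.

## 1 Mathematical Background

We write $a\lesssim b$ for $a\le Cb$, with $C$ depending only on the continuous problem and on $\kappa$. We set $\Omega(y,s)=\Omega\cap B(y,s)$. By convexity, $s^d\lesssim|\Omega(y,s)|\lesssim s^d$ for $y\in\overline\Omega$ and $s\lesssim1$.

### 1.1 Second-order discretizations

For $\zeta\in C^2(\overline\Omega)$, let
$$M_s\zeta(y)=\sup\{|\nabla\zeta(z)|+|D^2\zeta(z)|:\ z\in\overline\Omega,\ |z-y|\le s\}.$$

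**Definition 1.1 (Second-order discretization).** A nonnegative measure $\nu_h$ on $\overline\Omega$ is a second-order discretization of $\nu$, with size $h$ and constant $\kappa$, if the following conditions hold.

- **(H1)** There is a coupling $\gamma$ of $\nu$ and $\nu_h$ such that $|y-y'|\le h$ for $\gamma$-a.e. $(y,y')$.
- **(H2)** For all $\zeta\in C^2(\overline\Omega)$, $\ \left|\int\zeta\,d(\nu_h-\nu)\right|\le\kappa h^2\int_\Omega M_h\zeta\,dy$.

**Proposition 1.2.** *Conditions (H1) and (H2) hold, with $\kappa$ depending only on $\Omega$, $g$ and $\kappa_0$, in the following cases.*

*(a) Local grouping. We have $\nu=\nu_0+\sum_G\nu_G$ and $\nu_h=\nu_0+\sum_G\nu_{h,G}$, with nonnegative measures. For each $G$, the measures $\nu_G$ and $\nu_{h,G}$ have equal masses, are carried by a common set of diameter at most $h$, and have barycenters at distance at most $\kappa_0h^2$.*

*(b) Voronoi masses. The density $g$ is Lipschitz, every point of $\Omega$ is within $h$ of a finite set $\{y_j\}\subset\overline\Omega$, and $\nu_h=\sum_j\nu(V_j)\delta_{y_j}$, where the $V_j$ are the Voronoi cells.*

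*Proof.* (a) Couple $\nu_0$ with itself, and $\nu_G$ with $\nu_{h,G}$ by their normalized product. A Taylor expansion at the barycenter of $\nu_G$ gives
$$\Big|\int\zeta\,d(\nu_{h,G}-\nu_G)\Big|\le(1+\kappa_0)h^2\int M_h\zeta\,d\nu_G.$$
It remains to sum over $G$.

(b) Send each point to its nearest node. Let $\theta(y)=\frac12\min_j|y-y_j|^2$, so that $0\le\theta\le h^2/2$ and $\nabla\theta=y-y_j$ in $V_j$. Then
$$\int\zeta\,d(\nu_h-\nu)=-\int_\Omega g\,\nabla\zeta\cdot\nabla\theta+O\Big(h^2\int_\Omega M_h\zeta\Big).$$
Integrate by parts, and bound the boundary term with the trace inequality from $W^{1,1}(\Omega)$ to $L^1(\partial\Omega)$. ∎

**Remark 1.3.** Case (a) includes any partition with nodes at the $\nu$-centers of mass. For Lipschitz $g$, it also includes the local groupings with $e_{\mathfrak G}=O(h^2)$ of [7, 13].

It includes the scheme of [17] on any triangulation of $\Omega_h$ with simplices of diameter at most $h$. There $\nu_j=\int_{\Omega_h}g\varphi_j$, where $\varphi_j$ is the hat function. The groups are the simplices, $\nu_0=\nu|_{\Omega\setminus\Omega_h}$, and the barycenters agree because $\sum_jy_j\varphi_j(y)=y$. On $\partial\Omega_h$, the function $v_h$ lies between $v$ and its piecewise affine interpolant, so the boundary hypothesis of Theorem 2 also holds.

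### 1.2 The linearized operator

Let $S=\nabla v$, and put $f=1$ in case (D). Define
$$A=g\,(D^2v)^{-1}=(f\circ S)\operatorname{cof}D^2v,\qquad L\zeta=\operatorname{div}(A\nabla\zeta).$$
The cofactor matrix is divergence free in the sense of distributions, so
$$L\zeta=A:D^2\zeta+g\,\big((\nabla\log f)\circ S\big)\cdot\nabla\zeta.$$
Thus $L$ is uniformly elliptic with $C^{0,\alpha}$ coefficients in non-divergence form as well. The *dual problem* is
$$-L\zeta=a\ \text{ in }\Omega,\qquad A\nabla\zeta\cdot n=0\ \text{ on }\partial\Omega\ \text{ in case (T)},\qquad \zeta=0\ \text{ on }\partial\Omega\ \text{ in case (D)}.\tag{6}$$
In case (T), $S$ maps $\partial\Omega$ onto $\partial X$. Hence $An$ is a positive multiple of $n_X\circ S$, and the boundary condition is a regular oblique condition with a $C^{1,\alpha}$ direction field.

We use three standard facts from Schauder and $L^q$ theory [10, Chapter 6], [1].

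1. For Lipschitz $a$, with mean zero in case (T), problem (6) has a solution in $C^{2,\alpha}(\overline\Omega)$. In case (T), this is the Fredholm alternative: the kernel consists of the constants, and the range lies in the functions of mean zero.

2. For $y\in\overline\Omega$ and $s\lesssim1$, the local Schauder estimate, combined with interpolation and the Poincaré inequality, gives
$$\sup_{\Omega(y,s)}\big(|\nabla\zeta|+s|D^2\zeta|\big)\lesssim\Big(s^{-d}\int_{\Omega(y,2s)}|\nabla\zeta|^2\Big)^{1/2}+\sup_{\Omega(y,2s)}\big(s|a|+s^2|\nabla a|\big).\tag{7}$$

3. For $1<q<\infty$, we have $\|\nabla\zeta\|_{W^{1,q}}\le C_q\|a\|_{L^q}$.

An *atom* of size $s\lesssim1$ at $y_0\in\overline\Omega$ is a Lipschitz function $a$ on $\overline\Omega$ that vanishes outside $B(y_0,s)$ and satisfies $|a|+s|\nabla a|\lesssim s^{-d}$ and $\int a=0$. In case (D), the last condition is dropped if $\tau(y_0)\le s$.

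**Lemma 1.4.** *If $a$ is an atom, the solution of (6) satisfies*
$$|\nabla\zeta(y)|\lesssim\frac{s}{(s+|y-y_0|)^{d}},\qquad|D^2\zeta(y)|\lesssim\frac{s}{(s+|y-y_0|)^{d+1}}.\tag{8}$$

*Proof.* The Poincaré inequality, or the Friedrichs inequality when $\int a\ne0$, gives $|\int a\zeta|\lesssim s^{1-d/2}\|\nabla\zeta\|_{L^2}$. Hence $\|\nabla\zeta\|_{L^2}\lesssim s^{1-d/2}$, and (7) proves (8) for $|y-y_0|\le4s$.

Now let $|y-y_0|=4R>4s$. For $F\in C_c^\infty(\Omega(y,R))^d$, let $z$ solve (6) with right-hand side $-\operatorname{div}F$. Then $\|\nabla z\|_{L^2}\lesssim\|F\|_{L^2}$, and $Lz=0$ in $\Omega(y_0,2R)$. Either $\int a=0$, or $z$ vanishes at a point of $\overline{\Omega(y_0,s)}$. By symmetry and (7),
$$\Big|\int F\cdot\nabla\zeta\Big|=\Big|\int az\Big|\lesssim s\sup_{\Omega(y_0,R)}|\nabla z|\lesssim sR^{-d/2}\|F\|_{L^2}.$$
Thus $\|\nabla\zeta\|_{L^2(\Omega(y,R))}\lesssim sR^{-d/2}$. Since $a=0$ in $\Omega(y,R)$, (7) gives (8). ∎

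Finally, let $\phi_{y,s}$ be the function $(1-|\cdot-y|/s)_+$, normalized to have integral one over $\Omega$. For a function $w$, its local averages are
$$w_s(y)=\int_\Omega\phi_{y,s}\,w.$$

## 2 The error equation

In case (T), set $\Omega_h=\Omega$ and $v_h(y)=\sup_{x\in X}(x\cdot y-u_h(x))$. In case (D), set $u_h(x)=\max_{y\in\overline\Omega_h}(x\cdot y-v_h(y))$ for $x\in\mathbb R^d$. In both cases, define
$$w(y)=u_h(Sy)-Sy\cdot y+v(y),\qquad \xi(y)=\nabla u_h(Sy)-y,\qquad b=v_h-v.$$
The function $w$ is Lipschitz on $\Omega$, and $y+\xi(y)\in\overline\Omega_h$ for a.e. $y$. In case (T), $w=(u_h-u)\circ S$ and $\xi=(\nabla u_h-\nabla u)\circ S$. Differentiation gives
$$\nabla w=D^2v\,\xi,\qquad A\nabla w=g\,\xi.\tag{9}$$

Let $P(y,y')=v(y')-v(y)-Sy\cdot(y'-y)$. By (1), it lies between $\frac\lambda2|y-y'|^2$ and $\frac\Lambda2|y-y'|^2$. The Fenchel–Young inequality for $u_h$ and $v_h$ reads
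$$w(y)+b(y')+P(y,y')\ge0\quad\text{for }y'\in\overline\Omega_h,\qquad\text{with equality for }y'=y+\xi(y).\tag{10}$$

We call a Borel set $U\subset\overline\Omega_h$ *balanced* if
$$\int\zeta(y+\xi(y))\,d\nu(y)=\int\zeta\,d\nu_h\tag{11}$$
for every bounded Borel function $\zeta$ that vanishes outside $U$. In case (T), $\overline\Omega$ is balanced by the definition of $u_h$.

In the next two lemmas, $\rho$ is any number such that $\rho\ge\max(h,\|\xi\|_{L^\infty})$.

**Lemma 2.1 (Weak error equation).** *If $\zeta\in C^2(\overline\Omega)$ vanishes outside a balanced set, then*
$$\Big|\int_\Omega A\nabla\zeta\cdot\nabla w\Big|\lesssim\int_\Omega(h^2+|\xi|^2)\,M_\rho\zeta.\tag{12}$$

*Proof.* By (9), the integral on the left is $\int\nabla\zeta\cdot\xi\,d\nu$. Moreover,
$$|\zeta(y+\xi)-\zeta(y)-\nabla\zeta(y)\cdot\xi|\le|\xi|^2M_\rho\zeta(y).$$
Integrate against $\nu$, and use (11) and (H2). ∎

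**Lemma 2.2 (Local energy inequality).** *Let $y_0\in\overline\Omega$ and $r\ge\rho$, and assume that $\overline\Omega\cap B(y_0,3r)$ is balanced. Then, for every $c\in\mathbb R$,*
$$\int_{\Omega(y_0,r)}|\xi|^2\lesssim h^2r^d+\frac1r\int_{\Omega(y_0,4r)}|w-c|\,(h+|\xi|).\tag{13}$$
*In case (T), we also have $\int_\Omega|\xi|^2\lesssim h^2$.*

*Proof.* Let $\eta\ge0$ be a bounded Borel function vanishing outside a balanced set. We use the equality in (10), then (11), then the inequality in (10):
$$\begin{aligned}
\int\eta(y+\xi)P(y,y+\xi)\,d\nu&=-\int\eta(y+\xi)\,w\,d\nu-\int\eta\,b\,d\nu_h\\
&\le\int\eta(y')P(y,y')\,d\gamma+\int w(y)\big[\eta(y')-\eta(y+\xi(y))\big]\,d\gamma.
\end{aligned}$$
By (11), the bracket has integral zero, so $w$ may be replaced by $w-c$. In case (T), the choice $\eta=1$ gives the last assertion.

For (13), take $0\le\eta\le1$ with $\eta=1$ on $B(y_0,2r)$, $\eta=0$ outside $B(y_0,3r)$, and $|\nabla\eta|\le1/r$. The left-hand side controls $\int_{\Omega(y_0,r)}|\xi|^2$. The first term on the right is $O(h^2r^d)$ by (H1). The bracket is at most $(h+|\xi|)/r$ in absolute value, and it vanishes unless $y\in B(y_0,4r)$. ∎

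## 3 Error estimate for semi-discrete optimal transport

In this section we are in case (T). Since $\xi$ is bounded by $\operatorname{diam}\Omega$, we may assume that $h$ is small. We set
$$\rho=\max(h,\|\xi\|_{L^\infty}),\qquad \mathcal E(s)=\sup_{y\in\overline\Omega}\ s^{-d}\int_{\Omega(y,s)}|\xi|^2.$$
No smallness of $\rho$ is assumed. The following proposition is the super-convergence property of the moments.

**Proposition 3.1.** *If $\rho\le s\lesssim1$, $s\le s'\le2s$ and $|y_1-y_2|\le s$, then*
$$|w_s(y_1)-w_{s'}(y_2)|\lesssim h^2+\mathcal E(s).\tag{14}$$

*Proof.* The function $a=\phi_{y_1,s}-\phi_{y_2,s'}$ is an atom of size $3s$ at $y_1$. Let $\zeta$ solve (6). Then $\int aw=\int A\nabla\zeta\cdot\nabla w$. Since $s\ge\rho$ and $\Omega$ is bounded, (8) gives
$$M_\rho\zeta(y)\lesssim s\,(s+|y-y_1|)^{-d-1}.$$
Insert this into (12), and cover $\Omega$ by balls of radius $s$ with bounded overlap. The weight is summable, which gives (14). ∎

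*Proof of Theorem 1.*

**The local energy.** Let $K\ge N\ge1$ be integers to be chosen. Set
$$r=K\rho,\qquad s=r/N,\qquad Z^2=h^2+\mathcal E(r).$$
We claim that, for suitable $N$ and $K$ depending only on the data,
$$Z\lesssim h.\tag{15}$$
If $r\ge\operatorname{diam}\Omega$, this follows from the last assertion of Lemma 2.2. Assume that $r<\operatorname{diam}\Omega$.

Fix $y_0\in\overline\Omega$, let $c=w_s(y_0)$, and write $\|\cdot\|=r^{-d/2}\|\cdot\|_{L^2(\Omega(y_0,4r))}$. We split
$$\|w-c\|\le\|w-w_s\|+\|w_s-c\|=:T_1+T_2.$$

- The term $T_1$ is the part of $w$ that the averages miss. Since $\Omega$ is convex, we may integrate $\nabla w$ along segments of length at most $s$. With (9), this gives
$$T_1^2\lesssim s^2r^{-d}\int_{\Omega(y_0,5r)}|\xi|^2\lesssim\frac{r^2}{N^2}Z^2.$$

- The term $T_2$ involves only moments. Any $y\in\Omega(y_0,4r)$ is joined to $y_0$ by $4N$ steps of length at most $s$. We have $s\ge\rho$ and $\mathcal E(s)\le N^d\mathcal E(r)$, so Proposition 3.1 gives
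$$T_2\lesssim N^{d+1}Z^2.$$

We insert these bounds into (13), use the Cauchy–Schwarz inequality, and take the supremum over $y_0$:
$$Z^2\lesssim h^2+\frac1r\Big(\frac rNZ+N^{d+1}Z^2\Big)Z.$$
By the definition of $\rho$, we have $Z\lesssim\rho=r/K$. Hence
$$Z^2\lesssim h^2+\Big(\frac1N+\frac{N^{d+1}}K\Big)Z^2,$$
with a constant independent of $N$ and $K$. Choosing first $N$ and then $K$ large, we absorb the last term and obtain (15).

**The transport map.** If $\|\xi\|_{L^\infty}\le h$, estimate (2) holds. Otherwise $\rho=\|\xi\|_{L^\infty}$. Choose $y_0\in\Omega$ such that $u_h$ is differentiable at $Sy_0$, $\rho/2\le|\xi(y_0)|\le\rho$, and $y_1=y_0+\xi(y_0)\in\overline\Omega$. Let $\bar y=(y_0+y_1)/2$.

Since $\nabla u_h$ is monotone, for a.e. $y\in\Omega$,
$$\xi(y)\cdot(Sy-Sy_0)\ge(y_1-y)\cdot(Sy-Sy_0).$$
At $y=\bar y$, the right-hand side equals $(\bar y-y_0)\cdot(S\bar y-Sy_0)\ge\lambda\rho^2/16$. As $S$ is Lipschitz, it remains at least $\lambda\rho^2/32$ on $\Omega(\bar y,c_0\rho)$, for some $c_0=c_0(\lambda,\Lambda)\in(0,1)$. On this set $|Sy-Sy_0|\lesssim\rho$, and therefore $|\xi|\gtrsim\rho$. By (15),
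$$\rho^{d+2}\lesssim\int_{\Omega(\bar y,r)}|\xi|^2\lesssim(K\rho)^dh^2.$$
Thus $\rho\lesssim h$, which is (2).

**The potential in the maximum norm.** We now know that $|\nabla w|\lesssim h$ and that $\mathcal E(s)\lesssim h^2$ for all $s$. In particular, $|w-w_\rho|\lesssim h^2$. Given $y_1,y_2\in\overline\Omega$, let $n\ge0$ be the least integer with $2^n\rho\ge|y_1-y_2|$. Apply (14) at each of the two points with the radii $\rho,2\rho,\dots,2^n\rho$, and once more to pass from $y_1$ to $y_2$. This yields
$$|w(y_1)-w(y_2)|\lesssim h^2\log\Big(2+\frac{|y_1-y_2|}h\Big),$$
which proves (3).

**The potential in $L^p$.** Let $\zeta\in W^{2,1}(\Omega)$. Extend it to $\mathbb R^d$ and mollify it at scale $h$ to obtain $\zeta^h$. Then
$$\|\nabla(\zeta-\zeta^h)\|_{L^1(\Omega)}\lesssim h\|\zeta\|_{W^{2,1}},\qquad\int_\Omega M_\rho\zeta^h\lesssim\|\zeta\|_{W^{2,1}}.$$
We use $|\nabla w|\lesssim h$ for $\zeta-\zeta^h$, and (12) for $\zeta^h$. This gives
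$$\Big|\int A\nabla\zeta\cdot\nabla w\Big|\lesssim h^2\|\zeta\|_{W^{2,1}}.$$
Take for $\zeta$ the mean-zero solution of (6), with $a$ smooth and of mean zero. The $W^{2,q}$ estimate with $q=p/(p-1)$ gives $|\int aw|\le C_ph^2\|a\|_{L^q}$. Estimate (4) follows by duality. ∎

## 4 Results on the Oliker–Prussner method

We now consider case (D). Mass can be exchanged with the boundary, so (11) is only available in the interior. We control the boundary layer by compactness.

We use the following facts about convex functions and Alexandrov solutions [8].

- Monge–Ampère measures converge weakly under locally uniform convergence.
- The comparison principle holds.
- If $V$ is convex and vanishes on the boundary of a bounded convex set $G$, then Alexandrov's estimate holds:
$$|V(y)|^d\le C_d\,(\operatorname{diam}G)^{d-1}\operatorname{dist}(y,\partial G)\,\mathrm{MA}(V)(G).$$
- A convex function on $\mathbb R^d$ whose Monge–Ampère measure has constant positive density is a quadratic polynomial (Jörgens–Calabi–Pogorelov).

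Set
$$m=\max_{\overline\Omega_h}|b|,\qquad\ell=\sqrt m.$$
Convexity bounds $v_h$ from above, and Alexandrov's estimate bounds it from below, so $m\lesssim1$. It is therefore enough to consider small $h$ and $\ell\ge h$.

**Lemma 4.1.** *There is a constant $C_1\ge1$ such that, with $\rho=C_1\ell$:*

*(a) $|w|\lesssim m$ and $|\xi|\le\rho$;*

*(b) the set $\{y\in\Omega:\tau(y)\ge\rho\}$ is balanced;*

*(c) for $y\in\Omega_h$, $\ |b(y)|\le\kappa h^2+Cm\,\big(\operatorname{dist}(y,\partial\Omega_h)/\ell\big)^{1/d}$.*

*Proof.* (a) By (10), $w(y)=\max_{y'\in\overline\Omega_h}[-b(y')-P(y,y')]$. Every $y\in\Omega$ is within $Ch$ of $\Omega_h$, so $-m-Ch^2\le w\le m$. At the maximizer, $P(y,y+\xi)\le2m+Ch^2$.

(b) Let $\tau(y')\ge\rho$ and $x\in\partial v_h(y')$. For $C_1$ large, $\Omega_h$ contains the closed ball with center $y'$ and radius $R=5\ell/\sqrt\lambda$. The function $\Phi(z)=v(z)-x\cdot z$ satisfies $\Phi\ge\Phi(y')-2m$ on $\Omega_h$. For $|z-y'|=R$, uniform convexity gives
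$$\Phi(z)+\Phi(y')\ge2\Phi\Big(\frac{z+y'}2\Big)+\frac\lambda4R^2>2\Phi(y').$$
Hence $\Phi$ has a critical point in the ball, so $x\in S(\Omega)$. For $\zeta$ vanishing outside $\{\tau\ge\rho\}$, it follows that
$$\int\zeta\,d\nu_h=\int_{\mathbb R^d}\zeta(\nabla u_h)\,dx=\int_{S(\Omega)}\zeta(\nabla u_h)\,dx=\int_\Omega\zeta(y+\xi)\,g\,dy.$$

(c) For the lower bound on $b$, let $l(z)=v(y)+Sy\cdot(z-y)-\kappa h^2$ and $G=\{z\in\Omega_h:v_h(z)<l(z)\}$. We may assume that $y\in G$. Since $v_h\ge l$ on $\partial\Omega_h$, we have $v_h=l$ on $\partial G$. Since $v_h\ge v-m$, we have $G\subset B(y,C\ell)$, and then $\nu_h(G)\lesssim\ell^d$ by (H1). Alexandrov's estimate for $v_h-l$ gives the lower bound.

For the upper bound, note that $\Omega_h$ contains a fixed ball $B(y_*,c_*)$. Let $\bar y\in\partial\Omega_h$ be such that $y\in[y_*,\bar y]$. By convexity, $|y-\bar y|\lesssim\operatorname{dist}(y,\partial\Omega_h)$. Take $y''\in[y_*,\bar y]$ at distance $c\ell$ from $\bar y$, where $c>0$ is a small fixed constant. If $y=(1-\vartheta)\bar y+\vartheta y''$ with $0\le\vartheta\le1$, the convexity of $v_h$ and (1) give $b(y)\le\kappa h^2+C\vartheta m$. Otherwise the bound follows from $b\le m$. ∎

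**Lemma 4.2.** *Consider a sequence of discrete solutions with $h\to0$ and $h^2/m\to0$. Then $m\to0$ and, for each fixed $R$,*
$$\sup\{|b(y)-b(y')|:\ y,y'\in\overline\Omega_h,\ |y-y'|\le R\ell\}=o(m).\tag{16}$$

*Proof.* Along subsequences, $v_h$ converges locally uniformly in $\Omega$. By (H1), the limit has Monge–Ampère measure $\nu$. By Lemma 4.1(c), it equals $v$ on $\partial\Omega$, so it is $v$. The same bound makes the convergence uniform, and $m\to0$.

To prove (16), take any points $y_h\in\overline\Omega_h$ and pass to a subsequence with $y_h\to y_\infty$. Define the convex functions
$$V_h(z)=m^{-1}\big[v_h(y_h+\ell z)-v(y_h)-\ell\,Sy_h\cdot z\big].$$
Since $h/\ell\to0$, along a further subsequence their domains converge to a set $\Pi$ that is either $\mathbb R^d$ or a half-space. We may assume that $V_h\to V$ locally uniformly in $\Pi$. With $q(z)=\frac12D^2v(y_\infty)z\cdot z$, we have
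$$b(y_h+\ell z)/m\to V(z)-q(z),\qquad|V-q|\le1,\qquad\mathrm{MA}(V)=g(y_\infty)\,dz=\mathrm{MA}(q).$$
The last identity follows from (H1).

If $\Pi=\mathbb R^d$, then $V$ is quadratic, so $V-q$ is constant.

If $\Pi$ is a half-space, Lemma 4.1(c) shows that $V-q$ extends continuously by zero to $\partial\Pi$. After an affine change of variables and the subtraction of an affine function, we may assume that $q=|z|^2/2$ and $\Pi=\{z_d>0\}$. Fix $\hat z\in\Pi$. On the cylinder $\{|z'-\hat z'|<Q,\ 0<z_d<Q\}$, consider
$$\beta(z)=Q^{-2}\big(|z'-\hat z'|^2+d\,z_d(2Q-z_d)\big).$$
It is nonnegative on the base and at least one on the rest of the boundary. Also $\det(I\pm D^2\beta)=1\mp2Q^{-2}+O(Q^{-4})$. For large $Q$, the comparison principle gives $|V-q|\le\beta$. Since $\beta(\hat z)\to0$ as $Q\to\infty$, we obtain $V=q$.

In both cases $b(y_h+\ell\,\cdot)/m$ tends to a constant. By Lemma 4.1(c), the convergence is uniform on bounded subsets of the rescaled domains. The points $y_h$ were arbitrary, so (16) follows. ∎

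*Proof of Theorem 2.* Suppose that (5) fails. Then there is a sequence with $m/(h^2|\log h|)\to\infty$. Since $m\lesssim1$, we have $h\to0$, and Lemma 4.2 applies. Fix $K\ge40$ and let $r=K\rho$, with $\rho$ as in Lemma 4.1. The constants below do not depend on $K$, and the terms $o(m)$ are taken at fixed $K$.

Let $y_0$ maximize $|b|$, and write $\tau_0=\tau(y_0)$. By (10), $-b(y)\le w(y)\le-b(y+\xi(y))$ for a.e. $y\in\Omega_h$. Together with (16) and the boundary condition, this gives
$$\tau_0/r\to\infty,\qquad|w_r(y_0)|=m+o(m),\qquad w=o(m)\ \text{ on }\{r\le\tau\le2r\}.\tag{17}$$

**The test function.** Let $\zeta$ solve (6) with $a=\phi_{y_0,r}$. Let $s_k=2^kr$, and let $n$ be the first index with $s_n\ge\tau_0$. Then
$$\phi_{y_0,r}=\sum_{k<n}(\phi_{y_0,s_k}-\phi_{y_0,s_{k+1}})+\phi_{y_0,s_n}$$
is a sum of atoms. Put $t(y)=r+|y-y_0|$. Summing (8), we obtain
$$|D^2\zeta|\lesssim t^{-d},\qquad|\nabla\zeta|\lesssim\min(t^{1-d},\ \tau_0t^{-d}).$$
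As $\zeta=0$ on $\partial\Omega$, we also have $|\zeta|\lesssim r\tau_0t^{-d}$ on $\{\tau\le3r\}$.

Let $\chi$ be a smooth function of $\tau/r$, equal to zero for $\tau\le r$ and to one for $\tau\ge2r$. It is $C^2$ once $r$ is small. Then $-L(\chi\zeta)=\phi_{y_0,r}+\Gamma$, where $\Gamma$ is supported in $\{r\le\tau\le2r\}$, and
$$|\Gamma|\lesssim\frac{\tau_0}{r}t^{-d},\qquad M_\rho(\chi\zeta)\lesssim W:=t^{-d}\,\mathbf 1_{\{\tau\ge r/2\}}+\frac{\tau_0}{r}t^{-d}\,\mathbf 1_{\{r/2\le\tau\le3r\}}.$$

The convexity of $\Omega$ gives $|\{\tau\le s\}\cap\Omega(y_0,R)|\lesssim sR^{d-1}$ for all $s,R>0$. Decomposing into dyadic shells around $y_0$, we find
$$\int_{\{\tau\le4r\}}\frac{\tau_0}rt^{-d}\lesssim1,\qquad\int_\Omega t^{-d}\lesssim|\log h|,\qquad\int_{\{\tau\ge r/4\}}t^{-d}\Big(\frac1t+\frac1\tau\Big)\lesssim\frac1r.\tag{18}$$
In the first integral, $t\ge\tau_0/2$, and the shell $t\simeq2^j\tau_0$ contributes $O(2^{-j})$. In the last one, the shell $t\simeq2^jr$ contributes $O((1+j)2^{-j}/r)$.

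**The three error terms.** The function $\chi\zeta$ vanishes outside a balanced set, so Lemma 2.1 gives
$$|w_r(y_0)|\lesssim\int|\Gamma||w|+h^2\int W+\int|\xi|^2W=:T_1+T_2+T_3.$$

- By (17) and (18), $T_1=o(m)$.

- By (18), $T_2\lesssim h^2|\log h|=o(m)$.

- For $T_3$, let $\sigma(y)=\min(\tau(y),t(y))/20$. If $\tau(y)\ge r/2$, then $\sigma(y)\ge\rho$ and $B(y,3\sigma(y))$ is balanced. Lemma 2.2 with $c=0$ and Lemma 4.1(a) give
$$\sigma(y)^{-d}\int_{B(y,\sigma(y))}|\xi|^2\lesssim h^2+\frac{m\ell}{\sigma(y)}.$$
Cover $\{\tau\ge r/2\}$ by such balls with bounded overlap. On each ball, $t$, $\tau$ and $\sigma$ are constant up to fixed factors. The balls lie in $\{\tau\ge r/4\}$, and those that meet $\{\tau\le3r\}$ lie in $\{\tau\le4r\}$. Therefore (18) yields
$$T_3\lesssim h^2|\log h|+\frac{m\ell}r\lesssim o(m)+\frac mK.$$

Combining these bounds with (17), we get $m\le Cm/K+o(m)$. This is a contradiction for $K>2C$. ∎

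## 5 An explicit example and some details on the implementation

**Proposition 5.1 (The logarithm is necessary).** *Let $X=\Omega$ be the unit disk, $f=g=1$ and $u=v=|\cdot|^2/2$. There are second-order discretizations with $h\to0$ and fixed $\kappa$ for which the left-hand sides of (3) and (5) are at least $ch^2|\log h|$, with $c>0$.*

*Proof.* For $N\ge5$, cut the disk by the circles of radii $j/N$ and into $N$ sectors, with half-angle $\theta=\pi/N$ and unit axes $\omega_k$. Put the mass of each cell at its center of mass. Proposition 1.2(a) applies with $h=8/N$. The nodes are $p_j\omega_k$, where
$$p_j=\frac{\sin\theta}\theta\Big(\bar r_j+\frac1{12N^2\bar r_j}\Big),\qquad\bar r_j=\frac{j-1/2}N,\qquad1\le j\le N.$$

Let $t_j=\frac jN\sqrt{\theta/\tan\theta}$ for $0\le j<N$, and note that $t_{N-1}\le\cos\theta$. Let $U$ be the increasing convex function on $[0,\infty)$ with $U(0)=0$, slope $p_j$ on $(t_{j-1},t_j)$ for $j<N$, and slope $p_N$ beyond $t_{N-1}$. Set
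$$u_h(x)=U\big(\max_k\,x\cdot\omega_k\big).$$
This function is convex. For $j<N$, the set where $\nabla u_h=p_j\omega_k$ has area
$$(t_j^2-t_{j-1}^2)\tan\theta=\theta(2j-1)/N^2,$$
which is the mass of that node. The node $p_N\omega_k$ receives the rest of the sector. Thus $u_h$ solves (T). Moreover,
$$U(t_{N-1})=\big(1+O(N^{-2})\big)\sum_{j<N}\frac1N\Big(\bar r_j+\frac1{12N^2\bar r_j}\Big)=\frac{t_{N-1}^2}2+\frac{\log N}{12N^2}+O(N^{-2}).$$
So the values of $u_h-u$ at $0$ and at $t_{N-1}\omega_1$ differ by $\frac{\log N}{12N^2}+O(N^{-2})$.

For (D), let $\Omega_h$ be the open polygon with vertices $p_N\omega_k$. Let $v_h$ be the Legendre transform of $u_h$ on $\mathbb R^2$, shifted to agree with $v$ at these vertices. Then $\mathrm{MA}(v_h)=\nu_h$ in $\Omega_h$ and $|v_h-v|\lesssim h^2$ on $\partial\Omega_h$. By the equality case of the Fenchel–Young inequality, the values of $v_h-v$ at $p_1\omega_1$ and $p_N\omega_1$ also differ by $\frac{\log N}{12N^2}+O(N^{-2})$. ∎

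**Laguerre cells and weights.** By (2), the cell of $y_j$ lies in a ball of radius $Ch$ around $\nabla v(y_j)$, up to the boundary. Two cells can touch only if their nodes are within $Ch$. For nodes separated by a distance comparable to $h$, each row of the Newton matrix of [14] therefore has a bounded number of nonzero entries at the solution. By (3) and (10), the weights satisfy $|\psi_j-v(y_j)-c|\le Ch^2|\log h|$ for a suitable constant $c$.

**A NIRB approximation of transport maps.** Let $V_N\subset H^1(X)$ be a finite-dimensional reduced space containing the constants. Let $\Pi_N$ be the $L^2$ projection onto $V_N$, and let $\lambda_N$ be the maximum of $\|\nabla\Phi\|_{L^2}^2/\|\Phi\|_{L^2}^2$ on $V_N$. For a coarse solution $u_H$, estimate (4) gives
$$\|\nabla u-\nabla\Pi_Nu_H\|_{L^2}\le\|\nabla(u-\Pi_Nu)\|_{L^2}+C\sqrt{\lambda_N}\,H^2.$$
The two-grid gain of [13] is thus available with a semi-discrete solver used as a black box.

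**Remark 5.2.** Some weak second-order consistency is necessary. The expansion in the proof of Lemma 2.1 shows that (2) and (4) imply $|\int\zeta\,d(\nu_h-\nu)|\lesssim h^2\|\zeta\|_{C^2}$ for all $\zeta\in C_c^2(\Omega)$.

The theorems do not cover domains with corners or solutions that violate (1). The constant in Theorem 2 is obtained by compactness and is not explicit. For translation invariant nodes and $C^{3,1}$ solutions, the estimate of [17] remains sharper by a logarithm.

## References

[1] S. Agmon, A. Douglis, and L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I. *Comm. Pure Appl. Math.*, 12, 1959.

[2] F. Aurenhammer, F. Hoffmann, and B. Aronov. Minkowski-type theorems and least-squares clustering. *Algorithmica*, 20, 1998.

[3] R. J. Berman. Convergence rates for discretized Monge–Ampère equations and quantitative stability of optimal transport. *Found. Comput. Math.*, 21, 2021.

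[4] G. Bouchitté, C. Jimenez, and M. Rajesh. A new $L^\infty$ estimate in optimal mass transport. *Proc. Amer. Math. Soc.*, 135, 2007.

[5] L. A. Caffarelli. Boundary regularity of maps with convex potentials. II. *Ann. of Math.*, 144, 1996.

[6] H. Chen, G. Huang, and X.-J. Wang. Convergence rate estimates for Aleksandrov's solution to the Monge–Ampère equation. *SIAM J. Numer. Anal.*, 57, 2019.

[7] J. Droniou and N. Nataraj. Improved $L^2$ estimate for gradient schemes and super-convergence of the TPFA finite volume scheme. *IMA J. Numer. Anal.*, 38, 2018.

[8] A. Figalli. *The Monge–Ampère Equation and Its Applications*. European Mathematical Society, 2017.

[9] N. Gigli. On Hölder continuity-in-time of the optimal transport map towards measures along a curve. *Proc. Edinb. Math. Soc.*, 54, 2011. (An earlier form of the $L^2$ stability estimates in [3, 15].)

[10] D. Gilbarg and N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order*. Springer, 2001.

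[11] M. Goldman and F. Otto. A variational proof of partial regularity for optimal transportation maps. *Ann. Sci. Éc. Norm. Supér.*, 53, 2020.

[12] M. Goldman, M. Huesmann, and F. Otto. Quantitative linearization results for the Monge–Ampère equation. *Comm. Pure Appl. Math.*, 74, 2021.

[13] E. Grosjean and Y. Maday. Error estimate of the Non Intrusive Reduced Basis method with finite volume schemes. arXiv:2103.11720, 2021.

[14] J. Kitagawa, Q. Mérigot, and B. Thibert. Convergence of a Newton algorithm for semi-discrete optimal transport. *J. Eur. Math. Soc.*, 21, 2019.

[15] W. Li and R. H. Nochetto. Quantitative stability and error estimates for optimal transport plans. *IMA J. Numer. Anal.*, 41, 2021.

[16] T. Manole, S. Balakrishnan, J. Niles-Weed, and L. Wasserman. Plugin estimation of smooth optimal transport maps. *Ann. Statist.*, 52, 2024.

[17] R. H. Nochetto and W. Zhang. Pointwise rates of convergence for the Oliker–Prussner method for the Monge–Ampère equation. *Numer. Math.*, 141, 2019.

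[18] V. I. Oliker and L. D. Prussner. On the numerical solution of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations. I. *Numer. Math.*, 54, 1988.

[19] N. S. Trudinger and X.-J. Wang. Boundary regularity for the Monge–Ampère and affine maximal surface equations. *Ann. of Math.*, 167, 2008.
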